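\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\title{Partial Match Queries in Two-Dimensional Quadtrees:\\ a Proof by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Curien and Joseph on the mean cost of a fixed partial match query in a random two-dimensional quadtree. The limit is subtracted from the mean at the outset, and the difference is bounded by induction on the number of points. The error term is $O(\sqrt n)$, uniformly in the query.
\end{abstract}

\section{Introduction}

The quadtree of Finkel and Bentley \cite{FB74} is an analogue of the binary search tree for data with several coordinates. A \emph{partial match query} prescribes only some of these coordinates and asks for all the data that agree with them. This note is about the mean cost of such a query for random data in the plane, whose analysis goes back to Flajolet \emph{et al.}\ \cite{FGPR93}.

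Here is the model. Independent uniform points $P_1,P_2,\dots$ are dropped one at a time into $[0,1]^2$. At the start, the only rectangle is the square itself. Each new point cuts the rectangle where it lands into four closed rectangles, along the horizontal and the vertical through that point. For $x\in[0,1]$, the cost $\mathcal N_n(x)$ of the query at $x$ is one less than the number of rectangles meeting $\{x\}\times[0,1]$ after $n$ points have been dropped. In particular $\mathcal N_0(x)=0$. Set
\[
\beta=\frac{\sqrt{17}-3}{2},\qquad
h(x)=\big(x(1-x)\big)^{\beta/2},\qquad
K_0=\frac{\Gamma(2\beta+2)\,\Gamma(\beta+2)}{2\,\Gamma^3(\beta+1)\,\Gamma^2(\frac\beta2+1)},
\]
and note that $(\beta+1)(\beta+2)=4$ and $1/2<\beta<1$. We prove the following.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all $n\ge0$ and all $x\in[0,1]$,
\begin{equation}\label{bound}
\Big|\E\big[\mathcal N_n(x)\big]-K_0\,n^\beta h(x)\Big|\le C\sqrt n.
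\end{equation}
In particular, for every $x\in[0,1]$,
\begin{equation}\label{limit}
n^{-\beta}\,\E\big[\mathcal N_n(x)\big]\underset{n\to\infty}{\longrightarrow}K_0\big(x(1-x)\big)^{\beta/2}.
\end{equation}
\end{theorem}

The case of a uniformly distributed query was treated in \cite{FGPR93}; see also Chern and Hwang \cite{CH03}. The convergence \eqref{limit} is the main theorem of Curien and Joseph \cite{CJ11}. They pass to continuous time, handle the uniform query and the endpoints by fragmentation theory, and establish an \emph{a priori} bound. They then show that the limit exists by a Markov chain coupling, whose duration is controlled by a drift function, identify the limit through an integral equation, and return to discrete time. Broutin, Neininger and Sulzbach \cite[Section~5]{BNS13} strengthened that argument to obtain uniform convergence at some polynomial rate, on the way to a functional limit theorem. Curien \cite{Cur11} used their estimates to prove almost sure convergence. For fixed queries in higher dimensions, see Duch, Lau and Mart\'inez \cite{DLM18}.

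Our proof stays in discrete time and looks only at the first split. Two facts about that split come from \cite{CJ11}, and both are proved again below: it preserves $h$, and on an event of probability $x\wedge(1-x)$ it makes the relative position of the query uniform. The second fact, a minorization of Doeblin's type, is the starting point of the coupling in \cite{CJ11}. Our observation is that no coupling is needed. On that event the error is averaged out, and off that event the recursion is already a contraction for the supremum norm at the scale $\sqrt n$, with ratio at most $24/25$. One induction therefore gives the existence of the limit, its value and the uniform rate, endpoints included. The only results quoted without proof are standard facts on the gamma function and Gauss's summation formula.

Section~\ref{first} describes the first split. Section~\ref{unif} recalls the classical computation for a uniform query. The induction is carried out in Section~\ref{fixed}, and Section~\ref{comments} contains two comments.

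\section{Notations and first properties}\label{first}

\subsection{Main equations}

Let $f_n(x)=\E[\mathcal N_n(x)]$ and $P_1=(U,V)$. Fix $x\in[0,1]$. Almost surely, exactly two of the four rectangles created by $P_1$ meet $\{x\}\times[0,1]$, one above the other. Let $M$ be the area of the lower one, and let $X$ be the relative horizontal position of $x$ in it:
\[
(M,X)=
\begin{cases}
\big(UV,\ x/U\big)&\text{if }U>x,\\[2pt]
\big((1-U)V,\ (x-U)/(1-U)\big)&\text{if }U<x.
\end{cases}
\]
We write $\E_x$ to indicate the dependence on $x$. Let $B_n$ be the number of points among $P_2,\dots,P_{n+1}$ that land in this lower rectangle. Given $P_1$, we have $B_n=k$ with probability $b_{n,k}(M)$, where
\[
b_{n,k}(m)=\binom nk m^k(1-m)^{n-k}.
\]
Given $P_1$ and $B_n$, these points are independent and uniform in the rectangle, so they build a rescaled random quadtree there. By symmetry, the upper rectangle contributes the same mean cost as the lower one. Hence
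\begin{equation}\label{rec}
f_0(x)=0,\qquad f_{n+1}(x)=1+2\,\E_x\big[f_{B_n}(X)\big]\quad(n\ge0).
\end{equation}

Suppose that $0<x<1$. The change of variables $(u,v)\mapsto(m,y)=(uv,x/u)$ has Jacobian $y$, and it maps $(x,1)\times(0,1)$ bijectively onto $\{(m,y)\in(0,1)^2: my<x<y\}$. The case $U<x$ is the mirror image of this one. So $(M,X)$ has the following density on $(0,1)^2$:
\begin{equation}\label{dens}
p_x(m,y)=\frac1y\,\mathbf 1_{my<x<y}+\frac1{1-y}\,\mathbf 1_{m(1-y)<1-x<1-y}.
\end{equation}

\subsection{Two computations}

The first lemma accounts for the exponent $\beta$ and the profile $h$.

\begin{lemma}[{\cite[Section 5]{CJ11}}]\label{eigen}
For every $x\in[0,1]$, we have $2\,\E_x[M^\beta h(X)]=h(x)$.
\end{lemma}

\begin{proof}
The product $M^2X(1-X)$ equals $V^2x(U-x)$ if $U>x$, and $V^2(1-x)(x-U)$ if $U<x$. Raising it to the power $\beta/2$ and integrating gives
\[
\E_x\big[M^\beta h(X)\big]
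=\frac1{\beta+1}\cdot\frac{(1-x)\,h(x)+x\,h(x)}{\beta/2+1}
=\frac{h(x)}2.\qedhere
\]
\end{proof}

The second lemma provides the contraction.

\begin{lemma}\label{contr}
Let $x\in[0,1]$ and $a=x\wedge(1-x)$. The law of $(M,X)$ is the sum of the Lebesgue measure on $(0,a)\times(0,1)$ and of a nonnegative measure $\nu_x$ that satisfies
\[
2\int\sqrt m\;\nu_x(\dd m,\dd y)\le\frac{24}{25}.
\]
\end{lemma}

\begin{proof}
Define $\nu_x$ as the difference of the two measures. If $a=0$, nothing is subtracted. If $a>0$, then \eqref{dens} shows that $p_x(m,y)\ge1$ whenever $m<a$ and $y\ne x$. In both cases $\nu_x$ is nonnegative. Next,
\[
\E_x\big[\sqrt M\big]
=\frac23\left(\int_x^1\sqrt u\,\dd u+\int_0^x\sqrt{1-u}\,\dd u\right)
=\frac49\Big(2-a^{3/2}-(1-a)^{3/2}\Big).
\]
We subtract $\int_0^a\sqrt m\,\dd m=\frac23a^{3/2}$ and use $(1-a)^{3/2}\ge1-\frac32a$ to get
\[
2\int\sqrt m\;\nu_x(\dd m,\dd y)\le\frac89\Big(1+\frac32\,a-\frac52\,a^{3/2}\Big).
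\]
The right-hand side is largest when $\sqrt a=2/5$, where it equals $\frac89\cdot\frac{27}{25}=\frac{24}{25}$.
\end{proof}

\section{The uniform case}\label{unif}

The constant $K_0$ is determined by the average of $f_n$. The next estimate and the hypergeometric series behind it are classical. We include a proof to keep the paper self-contained.

\begin{proposition}[\cite{FGPR93}, \cite{CH03}]\label{average}
As $n\to\infty$,
\[
\int_0^1f_n(x)\,\dd x=\frac{\Gamma(2\beta+2)}{2\,\Gamma^3(\beta+1)}\,n^\beta+O(1).
\]
\end{proposition}

\begin{proof}
Let $u_n=1+\int_0^1f_n(x)\,\dd x$, so that $u_0=1$. From \eqref{dens} we read $\int_0^1p_x(m,y)\,\dd x=2(1-m)$. Integrating \eqref{rec} over $x$ therefore yields
\[
u_{n+1}=4\sum_{k=0}^nu_k\int_0^1(1-m)\,b_{n,k}(m)\,\dd m
=\frac4{(n+1)(n+2)}\sum_{k=0}^n(n+1-k)\,u_k.
\]
Equivalently, the formal power series $G(z)=\sum_nu_nz^n$ satisfies $(zG)''=4G/(1-z)^2$. Write $G=(1-z)^{-\beta-1}H$ with $H(z)=\sum_jc_jz^j$. Since $(\beta+1)(\beta+2)=4$, the equation becomes
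\[
z(1-z)H''+(2+2\beta z)H'=\beta(\beta+1)H.
\]
Comparing coefficients, we find
\[
c_0=1,\qquad c_{j+1}=\frac{(j-\beta)(j-\beta-1)}{(j+1)(j+2)}\,c_j.
\]
Thus $c_j=O(j^{-2\beta-4})$, and $H$ is the hypergeometric series ${}_2F_1(-\beta,-\beta-1;2;z)$. Gauss's formula \cite[Theorem~2.2.2]{AAR99} states that
\[
{}_2F_1(p,q;r;1)=\frac{\Gamma(r)\,\Gamma(r-p-q)}{\Gamma(r-p)\,\Gamma(r-q)}
\qquad\text{for real $p,q,r$ with $r>0$ and $r>p+q$.}
\]
In our case it gives
\begin{equation}\label{gauss}
\sum_{j\ge0}c_j=\frac{\Gamma(2\beta+3)}{\Gamma(\beta+2)\,\Gamma(\beta+3)}=\frac{\Gamma(2\beta+2)}{2\,\Gamma^2(\beta+1)}.
\end{equation}
By Stirling's formula, the coefficient of $z^k$ in $(1-z)^{-\beta-1}$ is $k^\beta/\Gamma(\beta+1)+O(1)$. Hence
\[
\Gamma(\beta+1)\,u_n=\sum_{j\ge0}c_j\,(n-j)_+^\beta+O(1)=n^\beta\sum_{j\ge0}c_j+O(1),
\]
where we used $\sum_j(1+j)|c_j|<\infty$ and $0\le n^\beta-(n-j)_+^\beta\le j$. Together with \eqref{gauss}, this proves the proposition.
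\end{proof}

\section{The convergence at fixed $x\in[0,1]$}\label{fixed}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Delta_n(x)=f_n(x)-K_0\,n^\beta h(x)$. Since $\int_0^1h(y)\,\dd y=\Gamma^2(\frac\beta2+1)/\Gamma(\beta+2)$, Proposition~\ref{average} says that there is a constant $A$ such that
\begin{equation}\label{avg}
\left|\int_0^1\Delta_k(y)\,\dd y\right|\le A\qquad\text{for all }k\ge0.
\end{equation}
By \eqref{rec} and Lemma~\ref{eigen},
\[
\Delta_{n+1}(x)=2\,\E_x\big[\Delta_{B_n}(X)\big]+1+2K_0\,\E_x\Big[\Big(B_n^\beta-\big((n+1)M\big)^\beta\Big)h(X)\Big].
\]
We have $0\le h\le1$, and $|s^\beta-t^\beta|\le|s-t|^\beta\le1+|s-t|$ for $s,t\ge0$. So the last expectation is at most $2+\E_x|B_n-nM|$ in absolute value. Given $P_1$, the variable $B_n$ has mean $nM$ and variance at most $n$, whence $\E_x|B_n-nM|\le\sqrt n$. It follows that
\begin{equation}\label{step}
|\Delta_{n+1}(x)|\le2\,\Big|\E_x\big[\Delta_{B_n}(X)\big]\Big|+(1+6K_0)\sqrt{n+1}.
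\end{equation}

We now prove \eqref{bound} by induction, with $C=25(A+1+6K_0)$. It holds for $n=0$, because $\Delta_0=0$. Assume that $|\Delta_k(y)|\le C\sqrt k$ for all $k\le n$ and all $y\in[0,1]$. Let $x\in[0,1]$, and decompose the law of $(M,X)$ as in Lemma~\ref{contr}:
\[
\E_x\big[\Delta_{B_n}(X)\big]
=\int_0^a\sum_{k=0}^nb_{n,k}(m)\left(\int_0^1\Delta_k(y)\,\dd y\right)\dd m
+\int\sum_{k=0}^nb_{n,k}(m)\,\Delta_k(y)\;\nu_x(\dd m,\dd y).
\]
By \eqref{avg}, the first term is at most $aA\le A/2$ in absolute value. In the second term, the induction hypothesis and Jensen's inequality give
\[
\left|\sum_{k=0}^nb_{n,k}(m)\,\Delta_k(y)\right|\le C\sum_{k=0}^nb_{n,k}(m)\sqrt k\le C\sqrt{nm}.
\]
Inserting these bounds into \eqref{step} and applying Lemma~\ref{contr}, we obtain
\[
|\Delta_{n+1}(x)|\le A+\frac{24}{25}\,C\sqrt n+(1+6K_0)\sqrt{n+1}\le C\sqrt{n+1}.
\]
This proves \eqref{bound}. Since $\beta>1/2$, the convergence \eqref{limit} follows.
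\end{proof}

\section{Extensions and comments}\label{comments}

\subsection{The continuous-time model}

In the model used in \cite{CJ11,BNS13,Cur11}, the number of points at time $t$ is an independent Poisson variable $Z_t$ with mean $t$. We have $\E[\sqrt{Z_t}]\le\sqrt t$ and, as in Section~\ref{fixed}, $\E|Z_t^\beta-t^\beta|\le1+\sqrt t$. Theorem~\ref{main} therefore implies that, as $t\to\infty$,
\[
\sup_{x\in[0,1]}\Big|t^{-\beta}\,\E\big[\mathcal N_{Z_t}(x)\big]-K_0\,h(x)\Big|=O(t^{-\varepsilon}),\qquad\varepsilon=\beta-\frac12.
\]
This is the uniform estimate of \cite{BNS13} that is used in \cite{Cur11}, here with an explicit value of $\varepsilon$.

\subsection{The error term}

We chose the exponent $1/2$ because it keeps the computations short, and we do not claim that it is optimal. It cannot be lowered below $\sqrt2-1$, since $h(0)=0$ while $\E[\mathcal N_n(0)]$ is of order $n^{\sqrt2-1}$, see \cite{FGPR93,CJ11}.

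\begin{problem}
Does \eqref{bound} remain true with $n^{\sqrt2-1}$ in place of $\sqrt n$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AAR99}
G.~E. Andrews, R.~Askey, and R.~Roy.
\newblock {\em Special Functions}.
\newblock Cambridge University Press, 1999.

\bibitem{BNS13}
N.~Broutin, R.~Neininger, and H.~Sulzbach.
\newblock A limit process for partial match queries in random quadtrees and 2-d trees.
\newblock {\em Ann. Appl. Probab.}, 23(6):2560--2603, 2013.
\newblock Extended abstract: arXiv:1107.2231.

\bibitem{CH03}
H.-H. Chern and H.-K. Hwang.
\newblock Partial match queries in random quadtrees.
\newblock {\em SIAM J. Comput.}, 32(4):904--915, 2003.

\bibitem{Cur11}
N.~Curien.
\newblock Strong convergence of partial match queries in random quadtrees.
\newblock arXiv:1109.5579, 2011.

\bibitem{CJ11}
N.~Curien and A.~Joseph.
\newblock Partial match queries in two-dimensional quadtrees: a probabilistic approach.
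\newblock {\em Adv. in Appl. Probab.}, 43(1):178--194, 2011.
\newblock arXiv:1009.3113.

\bibitem{DLM18}
A.~Duch, G.~Lau, and C.~Mart\'inez.
\newblock Fixed partial match queries in quadtrees.
\newblock In {\em AofA 2018}, volume 110 of {\em LIPIcs}, pages 20:1--20:18, 2018.

\bibitem{FB74}
R.~A. Finkel and J.~L. Bentley.
\newblock Quad trees: a data structure for retrieval on composite keys.
\newblock {\em Acta Informatica}, 4(1):1--9, 1974.

\bibitem{FGPR93}
P.~Flajolet, G.~Gonnet, C.~Puech, and J.~M. Robson.
\newblock Analytic variations on quadtrees.
\newblock {\em Algorithmica}, 10(6):473--500, 1993.

\end{thebibliography}

\end{document}
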